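\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage{hyperref}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\MTO}[1]{\mathbf{MTO}(#1)}
\newcommand{\lra}{\longrightarrow}
\newcommand{\id}{\mathrm{id}}

\title[Matchings and the non-orientable mapping class group]{Matchings and the
homology of the stable non-orientable mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Randal-Williams described the mod 2 homology of the stable non-orientable
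mapping class group by two short exact sequences of Hopf algebras. We give a
short proof of his result which involves no calculation with homology
operations. It rests on two facts: a set with $2n$ elements has an odd number
of perfect matchings, and the union of two perfect matchings is a closed
1-manifold.

We also deduce directly from homological stability his theorem that the
Stiefel--Whitney classes of the first cohomology bundle are stably independent.
\end{abstract}
\maketitle

\section{Introduction}

Let $\cN_g$ be the mapping class group of the closed non-orientable surface of
genus $g$. By theorems of Wahl \cite{Wahl} and
Galatius--Madsen--Tillmann--Weiss \cite{GMTW}, its homology in degrees small
compared with $g$ is that of the infinite loop space $\Omega_0^\infty\MTO{2}$.
Following Galatius' work \cite{Gal} on oriented surfaces, Randal-Williams
\cite{RW} determined the mod 2 homology of this space in two steps.

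Throughout, (co)homology is taken with coefficients in $\bF_2$ unless others are
shown. We write $Q=\Omega^\infty\Sigma^\infty$, and a subscript $0$ selects the
identity component. The spectra and maps below are recalled in Section
\ref{Spectra}.

\begin{MainThm}\label{A}
The sequence of Hopf algebras
$$\bF_2\lra H_*(\Omega_0^\infty\MTO{1})\overset{\bar\omega_*}\lra
H_*(Q_0(BO_{1+}))\overset{\bar\partial_*}\lra H_*(Q_0(S^0))\lra\bF_2$$
is exact, and splits as a sequence of algebras.
\end{MainThm}

\begin{MainThm}\label{B}
The sequence of Hopf algebras
$$\bF_2\lra H_*(\Omega_0^\infty\MTO{2})\overset{\omega_*}\lra
H_*(Q_0(BO_{2+}))\overset{\partial_*}\lra H_*(\Omega_0^\infty\MTO{1})\lra\bF_2$$
is exact, and splits as a sequence of algebras.
\end{MainThm}

The difficulty lies in showing that $\partial_*$ is surjective, and we know of
two earlier proofs. That of \cite{RW}, corrected in \cite{Err}, constructs
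polynomial generators for $H_*(\Omega_0^\infty\MTO{1})$ from the Adem relations,
computes the Araki--Kudo operations on them, evaluates $\partial_*$ modulo
decomposables, and finishes by induction along two filtrations. Kashiwabara and
Zare \cite{KZ2} instead recover both theorems from a splitting of the
Madsen--Tillmann spectra and Kuhn and Priddy's solution \cite{KuP} of the mod 2
Whitehead conjecture. Both approaches give further information, which we do not
pursue.

Our proof writes down a preimage of any given class. In a range of degrees
$\bar\partial$ is modelled by the covering $M\to B\Sigma_{2n}$ whose fibre is
the set of perfect matchings of $2n$ points. This covering has odd degree, which
gives Theorem \ref{A}. A homology class of $\Omega_0^\infty\MTO{1}$ can now be
regarded as a class on $M$, and we transfer it to the space of \emph{pairs} of
matchings. A pair of matchings is a union of circles, so we obtain a homology
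class of $Q_0(BO_{2+})$. This is the preimage. No basis of any homology group is
needed, and the classical fact that $H_*(Q_0(Y_+))$ is polynomial is used only
to split the sequences.

The ingredients are old. Transfers from symmetric groups to wreath products of
odd index are the basis of the work of Kahn and Priddy \cite{KP}, and Lemma
\ref{DoubleCoset} is a form of the double coset formula \cite[XII.9]{CE}.
Superimposing two matchings is the standard way to classify the double cosets of
the hyperoctahedral group \cite[VII.2]{Mac}. As in \cite{RW}, we study
$\partial$ by expressing the transfer of a circle bundle through transfers of
finite coverings, a method due to Brumfiel and Madsen \cite{BM}. What we have
not found in the literature is the use of the space of all pairs of matchings to
produce a right inverse to $\partial_*$.

The remaining theorem of \cite{RW} concerns the classes
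$\chi_i\in H^i(B\cN_g)$, the Stiefel--Whitney classes of the flat vector bundle
given by the first real cohomology of the surface. It is proved there in degrees
$*\leq(g-3)/4$, using the index theorem for families and the Araki--Kudo
operations on $\bZ\times BO$. We need only Wahl's stability theorem and one
family of involutions.

\begin{MainThm}\label{C}
The homomorphism $\bF_2[\chi_1,\chi_2,\ldots]\to H^*(B\cN_g)$ is injective in
degrees $*\leq g/4$.
\end{MainThm}

\section{Recollections}

\subsection{The spectra $\MTO{d}$ and the transfer}\label{Spectra}
Let $\gamma_d\to BO_d$ be the universal bundle and $\MTO{d}$ the Thom spectrum
of $-\gamma_d$, so that $\MTO{0}=\Sigma^\infty S^0$. The inclusions
$-\gamma_d\subset-\gamma_d\oplus\gamma_d$ induce the first maps in cofibre
sequences \cite[Proposition 3.1]{GMTW}
\begin{align}
\MTO{2}\overset{\omega}\lra\Sigma^\infty BO_{2+}
 &\overset{\partial}\lra\MTO{1},\label{Seq2}\\
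\MTO{1}\overset{\bar\omega}\lra\Sigma^\infty BO_{1+}
 &\overset{\bar\partial}\lra\Sigma^\infty S^0.\label{Seq1}
\end{align}
The same letters denote the induced maps of infinite loop spaces.

A smooth bundle $E\to B$ with compact fibres has a Becker--Gottlieb transfer
$\Sigma^\infty B_+\to\Sigma^\infty E_+$ \cite{BG}. Given a $d$-dimensional
vector bundle $W$ on $E$, compose the transfer with the map classifying $W$ and
take the adjoint. We denote the result by
$$\langle E,W\rangle\in[B,Q(BO_{d+})],$$
or by $\langle E\rangle$ if $d=0$. It lands in the component given by the Euler
characteristic of the fibre. We write the group $[B,Q(BO_{d+})]$ additively, and
an integer stands for the constant map to the corresponding component.

We use three standard properties of the transfer; see \cite[Chapter IV]{LMS},
and also \cite{BS} for the first two and \cite[(2.3)]{BM} for the third.
\begin{enumerate}
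\item[(T1)] It is natural under pullback and invariant under fibre homotopy
equivalence.
\item[(T2)] Suppose that $E=E_1\cup E_2$ is associated with a decomposition of a
finite $G$-complex into two $G$-subcomplexes, where $G$ is a finite group. Then
$$\langle E,W\rangle=\langle E_1,W\rangle+\langle E_2,W\rangle
-\langle E_1\cap E_2,W\rangle .$$
\item[(T3)] If $D\to B$ is a finite covering and $E\to D$ is a linear sphere
bundle, then the transfer of $E\to B$ is the composite of the two transfers.
\end{enumerate}
(The analogue of (T3) for arbitrary fibrations fails \cite{LMN,NS}, but only this
classical smooth case is needed.)

Write $\bS(W)$ for the sphere bundle of $W$, and $T_v$ for a vertical tangent
bundle. The next lemma is well known; compare \cite{KZ1}.

\begin{lem}\label{Boundary}
Let $D\to B$ be a finite covering and $W$ a vector bundle on $D$. Regard
$\bS(W)$ as a bundle over $B$. If $W$ has rank 1 then
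$\bar\partial\circ\langle D,W\rangle=\langle\bS(W)\rangle$, and if $W$ has rank
2 then $\bar\omega\partial\circ\langle D,W\rangle=\langle\bS(W),T_v\rangle$.
\end{lem}
\begin{proof}
The complement of the zero section of $\gamma_d$ is $\bS(\gamma_d)\times\bR$. So
the map from $\Sigma^\infty BO_{d+}$ to the cofibre of
$\MTO{d}\to\Sigma^\infty BO_{d+}$ is the Pontrjagin--Thom collapse to the Thom
spectrum of $-T_v$ over $\bS(\gamma_d)$. This spectrum is identified with
$\MTO{d-1}$ by the equivalence $\bS(\gamma_d)\simeq BO_{d-1}$ classifying $T_v$.
By the definition of the transfer, $\bar\partial$ and $\bar\omega\partial$ are
therefore adjoint to $\langle\bS(\gamma_1)\rangle$ and
$\langle\bS(\gamma_2),T_v\rangle$. Now apply (T1) and (T3).
\end{proof}

For a finite covering $f$ we write $f^!$ for the transfer on homology, which
sends a singular simplex to the sum of its lifts. It is natural under pullback,
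and $f_*f^!$ is multiplication by the degree.

\subsection{The homology of $Q(Y_+)$}\label{BPQ}
Let $Y$ be a point or $BO_1$. The space $E\Sigma_n\times_{\Sigma_n}Y^n$ has a
tautological $n$-sheeted covering, whose total space maps to $Y$ by reading off
the chosen coordinate. The transfer of this covering gives the standard map to
$Q(Y_+)$ \cite{KP}, which we translate to a map
\begin{equation}\label{Standard}
E\Sigma_n\times_{\Sigma_n}Y^n\lra Q_0(Y_+).
\end{equation}
For fixed $k$ and all sufficiently large $n$, this is a homology isomorphism in
degrees $\leq k$. This is the Barratt--Priddy--Quillen--Segal theorem together
with homological stability \cite{BP,Seg,Nak}. Moreover $H_*(Q_0(Y_+))$ is a
polynomial algebra. Both statements are contained in \cite[Part I, \S4]{CLM}.

\subsection{Hopf algebras}
Our Hopf algebras are connected, commutative, cocommutative and of finite type.
Borel's theorem \cite[Theorem 7.11]{MM} shows that such a Hopf algebra over
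$\bF_2$ is polynomial if it has no non-zero nilpotent elements. In particular a
Hopf subalgebra of a polynomial one is polynomial. The following standard lemma
reduces Theorems \ref{A} and \ref{B} to surjectivity statements.

\begin{lem}\label{Exact}
Let $F\overset{i}\to E\overset{\pi}\to B$ be obtained by applying
$\Omega_0^\infty$ to a cofibre sequence of spectra with finitely generated
homotopy groups. Suppose that $\pi_1(B)$ is a finite 2-group and that
$\pi_*\colon H_*(E)\to H_*(B)$ is surjective. Then
$$\bF_2\lra H_*(F)\lra H_*(E)\lra H_*(B)\lra\bF_2$$
is an exact sequence of Hopf algebras. If $H_*(B)$ is polynomial then it splits
as a sequence of algebras.
\end{lem}
\begin{proof}
Surjectivity on $H_1$ shows that the cokernel of $\pi_1(E)\to\pi_1(B)$ is a
finite abelian 2-group with trivial mod 2 reduction, so is zero. Hence $\pi$ is
a principal fibration with connected fibre $F$. Its Serre spectral sequence is
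one of $H_*(F)$-modules, and $E^2=H_*(F)\otimes H_*(B)$ is generated by the
bottom row. That row consists of permanent cycles, as $\pi_*$ is surjective, so
the spectral sequence collapses. Thus for any graded linear section $s$ of
$\pi_*$ the map
$$H_*(F)\otimes H_*(B)\lra H_*(E),\qquad u\otimes b\longmapsto i_*(u)\cdot s(b)$$
is bijective. It follows that $i_*$ is injective with Hopf algebra cokernel
$H_*(B)$. The image of $i_*$ lies in the Hopf algebra kernel $K$ of $\pi_*$, and
equals it by a dimension count, since $H_*(E)\cong K\otimes H_*(B)$ additively
\cite[4.7]{MM}. If $H_*(B)$ is polynomial we may take $s$ to be multiplicative,
and the displayed map is then an isomorphism of algebras.
\end{proof}

\section{Mod 2 homology of $\Omega_0^\infty\MTO{1}$}\label{Matchings}

Let $S=B\Sigma_{2n}$, and let $V\to S$ be its tautological $2n$-sheeted
covering. A \emph{matching} of a finite set is a partition of it into pairs. Let
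$$f\colon M\lra S$$
be the covering whose fibre over $s$ is the set of matchings of $V_s$. Its
degree is the odd number $1\cdot3\cdots(2n-1)$. The group $\Sigma_{2n}$ acts
transitively on matchings with stabiliser $O_1\wr\Sigma_n$, so $M$ is connected
and is a model for $E\Sigma_n\times_{\Sigma_n}BO_1^n$.

Let $E\to M$ be the $n$-sheeted covering whose fibre is the set of pairs in the
matching. Then $f^*V\to E$ is a double covering, so it is $\bS(L)$ for a line
bundle $L$ on $E$. The maps
$$\alpha=\langle E,L\rangle-n\colon M\lra Q_0(BO_{1+}),\qquad
\beta=\langle V\rangle-2n\colon S\lra Q_0(S^0)$$
are instances of \eqref{Standard}, so are homology isomorphisms in any given
range of degrees once $n$ is large. Lemma \ref{Boundary} gives
\begin{equation}\label{Model}
\bar\partial\circ\alpha\simeq\beta\circ f .
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}]
As $f$ has odd degree, $f_*f^!$ is the identity and $f_*$ is surjective. Taking
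$n$ large in \eqref{Model} shows that $\bar\partial_*$ is surjective in each
degree. Since $\pi_1(Q_0(S^0))=\bZ/2$ and $H_*(Q_0(S^0))$ is polynomial, Lemma
\ref{Exact} applies to \eqref{Seq1}.
\end{proof}

\section{The map $\partial$ on homology}

Let $P=M\times_SM$, with projections $p,q\colon P\to M$. A point of $P$ is a set
of $2n$ elements with two matchings. We call the one remembered by $p$
\emph{red}, and the one remembered by $q$ \emph{blue}.

\begin{prop}\label{Polygons}
There are maps $c\colon P\to Q_0(BO_{2+})$ and
$\alpha'\colon M\to Q_0(BO_{1+})$ such that
$$\bar\omega\circ\partial\circ c\simeq\alpha\circ p+\alpha'\circ q .$$
\end{prop}
\begin{proof}
Given a point of $P$, take its $2n$ elements as vertices, and attach an edge of
length 1 for each red pair and another for each blue pair. Every vertex meets
exactly one edge of each colour, so the resulting graph is a disjoint union of
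circles. (A pair belonging to both matchings gives a circle with two edges.)
These graphs form a bundle $C\to P$ of closed 1-manifolds, with finite structure
group acting by isometries.

Let $D\to P$ be the finite covering whose fibre is the set of these circles, and
let $\nu\colon P\to\bZ$ be its locally constant number of sheets. Then $C\to D$
is a circle bundle with isometric transition functions, so $C=\bS(W)$ for a
2-plane bundle $W$ on $D$. Put $c=\langle D,W\rangle-\nu$. On $\pi_0$ the map
$\bar\omega\partial$ is multiplication by $\chi(S^1)=0$, so by Lemma
\ref{Boundary}
$$\bar\omega\partial\circ c=\langle C,T_v\rangle .$$

Now write $C$ as the union of its closed red edges and its closed blue edges.
The red edges form the disc bundle of $p^*L$. They deformation retract fibrewise
to their midpoints $p^*E$, on which $T_v$ restricts to $p^*L$. The same holds
for the blue edges with $q$ in place of $p$. The two parts intersect in the
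vertices $q^*f^*V$, and there $T_v$ is trivialised by the unit vector pointing
into the red edge. Writing $\epsilon^1$ for the trivial line bundle, (T1) and
(T2) give
$$\langle C,T_v\rangle=\langle E,L\rangle\circ p+\langle E,L\rangle\circ q
-\langle f^*V,\epsilon^1\rangle\circ q .$$
So we may take $\alpha'=\langle E,L\rangle-\langle f^*V,\epsilon^1\rangle+n$,
which lands in the component $n-2n+n=0$.
\end{proof}

\begin{rem}
For $n=2$ the graph is either two bigons or a square. The structure group in the
second case is $O_1\times O_1$, and $C$ is the circle bundle whose transfer is
computed in \cite[Proposition 4.2$'$]{Err}.
\end{rem}

The form of $\alpha'$ will not matter, because the next lemma supplies classes
on $P$ which do not see the blue matching. We write $1$ for the class of a point
in the homology of a connected space.

\begin{lem}\label{DoubleCoset}
If $a\in H_*(M)$ satisfies $(\id,f)_*(a)=a\otimes1$ in $H_*(M\times S)$, then
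$$(p,q)_*\,p^!(a)=a\otimes1\quad\text{in }H_*(M\times M).$$
\end{lem}
\begin{proof}
The square
$$\begin{CD}
P @>{(p,q)}>> M\times M\\
@V{p}VV @VV{\id\times f}V\\
M @>{(\id,f)}>> M\times S
\end{CD}$$
is a pullback of finite coverings. Therefore
$$(p,q)_*\,p^!(a)=(\id\times f)^!(a\otimes1)=a\otimes f^!(1),$$
and $f^!(1)=1$ because $M$ is connected and $f$ has odd degree.
\end{proof}

\begin{prop}\label{Surjective}
The map $\partial_*\colon H_*(Q_0(BO_{2+}))\to H_*(\Omega_0^\infty\MTO{1})$ is
surjective.
\end{prop}
\begin{proof}
Let $x\in H_k(\Omega_0^\infty\MTO{1})$ and put $y=\bar\omega_*(x)$. Choose $n$
so that $\alpha$ and $\beta$ are homology isomorphisms in degrees $\leq k$, and
let $a\in H_k(M)$ be the class with $\alpha_*(a)=y$. We claim that
$$x=\partial_*\big(c_*\,p^!(a)\big).$$

As $\bar\partial\circ\bar\omega$ is null-homotopic, we have
$(\id,\bar\partial)_*(y)=y\otimes1$. By \eqref{Model} this says that
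$(\id,f)_*(a)$ and $a\otimes1$ have the same image under
$(\alpha\times\beta)_*$, which is injective in degree $k$. So Lemma
\ref{DoubleCoset} applies to $a$. By Proposition \ref{Polygons} the map
$\bar\omega\partial c$ is $(\alpha\times\alpha')\circ(p,q)$ followed by loop
sum, and hence
$$\bar\omega_*\partial_*c_*\,p^!(a)=\alpha_*(a)\cdot\alpha'_*(1)=y
=\bar\omega_*(x).$$
The claim follows, since $\bar\omega_*$ is injective by Theorem \ref{A}.
\end{proof}

\section{The homology of $\Omega_0^\infty\MTO{2}$}

\begin{proof}[Proof of Theorem \ref{B}]
We check the hypotheses of Lemma \ref{Exact} for \eqref{Seq2}. The map
$\partial_*$ is surjective by Proposition \ref{Surjective}. From \eqref{Seq1} we
get an exact sequence
$$\bZ/2=\pi_2^s(S^0)\lra\pi_1(\MTO{1})\lra\pi_1^s(BO_{1+})=(\bZ/2)^2,$$
so the middle group is a finite 2-group. Finally, Theorem \ref{A} exhibits
$H_*(\Omega_0^\infty\MTO{1})$ as a Hopf subalgebra of the polynomial algebra
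$H_*(Q_0(BO_{1+}))$, so it is polynomial.
\end{proof}

\section{Independence of the classes $\chi_i$}

Let $N_g$ be the closed non-orientable surface of genus $g$, let $N_{g,1}$ be
the complement of an open disc in it, and let $\cN_{g,1}$ be the mapping class
group of $N_{g,1}$ relative to its boundary. Wahl's theorem
\cite[Theorem A]{Wahl} and universal coefficients show that
\begin{enumerate}
\item[(W1)] $H_k(B\cN_{g,1})\to H_k(B\cN_{g+1,1})$ is surjective for
$g\geq4k$,
\item[(W2)] $H_k(B\cN_{g,1})\to H_k(B\cN_g)$ is surjective for $g\geq4k+1$.
\end{enumerate}
Recall that under Whitney sum the ring $H_*(BO)$ is generated by the images
$e_k$ of the non-zero classes in $H_k(BO_1)$. We will realise these by surface
bundles and multiply them by boundary connected sum, in the spirit of Miller's
argument \cite{Miller} for oriented surfaces.

\begin{proof}[Proof of Theorem \ref{C}]
The representations $H^1(N_{g,1};\bR)$ and $H^1(N_g;\bR)$ define maps
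$B\cN_{g,1}\to BO$ and $B\cN_g\to BO$. Let $I_g$ and $J_g$ be their images in
$H_*(BO)$. Since $H^*(BO)=\bF_2[w_1,w_2,\ldots]$, the theorem is dual to the
statement that $J_g=H_*(BO)$ in degrees $\leq g/4$.

There is an exact sequence of $\cN_{g,1}$-modules
$$0\lra H^1(N_g;\bR)\lra H^1(N_{g,1};\bR)\lra\bR\lra0$$
with trivial action on $\bR$. So $I_g\subseteq J_g$, with equality in degrees
$\leq(g-1)/4$ by (W2). Boundary connected sum gives homomorphisms
$\cN_{g,1}\times\cN_{h,1}\to\cN_{g+h,1}$ under which first cohomology is
additive, so $I_g\cdot I_h\subseteq I_{g+h}$. Thus $I=\bigcup_gI_g$ is a subring
of $H_*(BO)$, and by (W1) it agrees with $I_g$ in degrees $\leq g/4$. It now
suffices to show that each $e_k$ lies in $I$.

Choose $r$ with $2^r>2k$, and put $m=2^r+2$. The double of $N_{m,1}$ is
$N_{2m}$, and the involution exchanging its halves gives a map
$BO_1\to B\cN_{2m}$. The vector space $H^1(N_{2m};\bR)$ has dimension $2m-1$,
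and its invariant part $H^1(N_{m,1};\bR)$ has dimension $m$. So the sign
representation occurs $2^r+1$ times, and the associated bundle on $BO_1$ has
total Stiefel--Whitney class
$$(1+w_1)^{2^r+1}=(1+w_1)(1+w_1^{2^r}).$$
In degrees below $2^r$ the composite $BO_1\to B\cN_{2m}\to BO$ therefore agrees
with the standard inclusion on cohomology, and hence on homology. This shows
that $e_k\in J_{2m}$. As $2m\geq4k+1$, we conclude that
$e_k\in I_{2m}\subseteq I$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} M. Barratt and S. Priddy, \emph{On the homology of non-connected
monoids and their associated groups}, Comment. Math. Helv. \textbf{47} (1972),
1--14.

\bibitem{BG} J. C. Becker and D. H. Gottlieb, \emph{The transfer map and fiber
bundles}, Topology \textbf{14} (1975), 1--12.

\bibitem{BS} J. C. Becker and R. E. Schultz, \emph{Axioms for bundle transfers
and traces}, Math. Z. \textbf{227} (1998), 583--605.

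\bibitem{BM} G. Brumfiel and I. Madsen, \emph{Evaluation of the transfer and the
universal surgery classes}, Invent. Math. \textbf{32} (1976), 133--169.

\bibitem{CE} H. Cartan and S. Eilenberg, \emph{Homological algebra}, Princeton
University Press, 1956.

\bibitem{CLM} F. R. Cohen, T. J. Lada and J. P. May, \emph{The homology of
iterated loop spaces}, Lecture Notes in Math. 533, Springer, 1976.

\bibitem{Gal} S. Galatius, \emph{Mod $p$ homology of the stable mapping class
group}, Topology \textbf{43} (2004), 1105--1132.

\bibitem{GMTW} S. Galatius, I. Madsen, U. Tillmann and M. Weiss, \emph{The
homotopy type of the cobordism category}, Acta Math. \textbf{202} (2009),
195--239.

\bibitem{KP} D. S. Kahn and S. B. Priddy, \emph{Applications of the transfer to
stable homotopy theory}, Bull. Amer. Math. Soc. \textbf{78} (1972), 981--987.

\bibitem{KZ1} T. Kashiwabara and H. Zare, \emph{Splitting Madsen--Tillmann
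spectra I. Twisted transfer maps}, arXiv:1407.7201.

\bibitem{KZ2} T. Kashiwabara and H. Zare, \emph{Splitting Madsen--Tillmann
spectra II. The Steinberg idempotents and Whitehead conjecture},
arXiv:1511.06738.

\bibitem{KuP} N. J. Kuhn and S. B. Priddy, \emph{The transfer and Whitehead's
conjecture}, Math. Proc. Cambridge Philos. Soc. \textbf{98} (1985), 459--480.

\bibitem{LMN} G. Lehner, C. Malkiewich and F. Naef, \emph{The Becker--Gottlieb
transfer is not functorial: an example based on units of group rings},
arXiv:2610.18720.

\bibitem{LMS} L. G. Lewis, J. P. May and M. Steinberger, \emph{Equivariant
stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials},
second edition, Oxford University Press, 1995.

\bibitem{Miller} E. Y. Miller, \emph{The homology of the mapping class group},
J. Differential Geom. \textbf{24} (1986), 1--14.

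\bibitem{MM} J. W. Milnor and J. C. Moore, \emph{On the structure of Hopf
algebras}, Ann. of Math. \textbf{81} (1965), 211--264.

\bibitem{NS} F. Naef and R. Stoll, \emph{The Becker--Gottlieb transfer is not
functorial: an example using $C_\infty$-algebras}, arXiv:2610.18718.

\bibitem{Nak} M. Nakaoka, \emph{Decomposition theorem for homology groups of
symmetric groups}, Ann. of Math. \textbf{71} (1960), 16--42.

\bibitem{RW} O. Randal-Williams, \emph{The homology of the stable nonorientable
mapping class group}, Algebr. Geom. Topol. \textbf{8} (2008), 1811--1832.

\bibitem{Err} O. Randal-Williams, \emph{Erratum to: The homology of the stable
nonorientable mapping class group},
\url{https://www.dpmms.cam.ac.uk/~or257/NMCG_erratum.pdf}.

\bibitem{Seg} G. Segal, \emph{Categories and cohomology theories}, Topology
\textbf{13} (1974), 293--312.

\bibitem{Wahl} N. Wahl, \emph{Homological stability for the mapping class groups
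of non-orientable surfaces}, Invent. Math. \textbf{171} (2008), 389--424.

\end{thebibliography}

\end{document}
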